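\documentclass[12pt]{article}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,enumerate}

\title{Krein signatures and invariant dual pairs \\ for families of operators on Krein spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}
\newtheorem{defini}{Definition}
\newtheorem{proposi}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}

\newcommand{\CM}{{\mathbb C}}
\newcommand{\RM}{{\mathbb R}}
\newcommand{\NM}{{\mathbb N}}
\newcommand{\Aa}{{\cal A}}
\newcommand{\Bb}{{\cal B}}
\newcommand{\Cc}{{\cal C}}
\newcommand{\Dd}{{\cal D}}
\newcommand{\Ee}{{\cal E}}
\newcommand{\Ff}{{\cal F}}
\newcommand{\Hh}{{\cal H}}
\newcommand{\Ii}{{\cal I}}
\newcommand{\Kk}{{\cal K}}
\newcommand{\Ll}{{\cal L}}
\newcommand{\Mm}{{\cal M}}
\newcommand{\Nn}{{\cal N}}
\newcommand{\Ss}{{\cal S}}
\newcommand{\Vv}{{\cal V}}
\newcommand{\one}{{\bf 1}}
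\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Ran}{\mathrm{Ran}}
\newcommand{\Sig}{\mathrm{Sig}}
\newcommand{\jp}{{[\perp]}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\qed}{\hfill $\Box$\par\vspace{.2cm}}
\newcommand{\fin}{\hfill $\diamond$\par\vspace{.2cm}}

\begin{document}

\maketitle

\begin{abstract}
Consider an algebra of operators on a Krein space $(\Kk,J)$ which is closed under the $J$-adjoint and commutes with $J$ up to compact operators. Krein signatures are shown to be the only obstruction to a common invariant maximal non-negative subspace. When they vanish, every invariant dual pair extends to an invariant maximal one. This solves the extension problem of Phillips for all commuting families satisfying Krein's compactness condition, and it gives a Burnside theorem for such algebras. Invariant maximal dual pairs are also constructed for nilpotent groups, compatibly with a Real structure. For countable commuting families without any compactness condition, the problem of Phillips is solved up to compact errors of arbitrarily small norm.
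\end{abstract}

\section{Introduction}

In a Krein space $\Kk$, a selfadjoint unitary $J$ defines an indefinite form $x^*Jy$, and the operators of interest are those which are hermitian or unitary for this form. There is no spectral theorem for them. Its place is taken by invariant subspaces on which the form has a sign and which are maximal with this property. Pontryagin \cite{Pon} constructed such subspaces for a $J$-hermitian operator when one eigenspace of $J$ is finite dimensional. Langer \cite{Lan} and Krein \cite{Kre} showed that it suffices for the operator to have compact corners, that is, to commute with $J$ up to a compact operator. Phillips \cite{Phi} posed the problem for families: given a commutative algebra which is closed under the $J$-adjoint, does every invariant dual pair of subspaces extend to an invariant maximal dual pair? Naimark \cite{Nai} obtained common invariant subspaces for commuting families on Pontryagin spaces. Helton extended this to commuting M\"obius transformations, still for Pontryagin spaces \cite{Hel2}. On general Krein spaces he treated commutative groups containing a compact perturbation of a block diagonal operator whose two blocks have disjoint spectra \cite{Hel1}. Further special cases can be found in \cite{Mas,Bog,AI}, and \cite{KST} is a recent survey. To our knowledge, the common generalization of the theorems of Krein and Naimark has remained unproved. Krein's argument applies the Schauder-Tychonoff theorem to one nonlinear map and gives no common fixed point for two of them, while Naimark's argument needs finite dimensional subspaces.

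\vspace{.2cm}

This paper solves the problem for all algebras with compact corners, commutative or not. The answer is given in terms of the Krein signatures of discrete eigenvalues. Schulz-Baldes and Villegas-Blas \cite{SV}, continuing \cite{SB}, studied these signatures for $J$-hermitian operators which are Fredholm along the real axis. By deforming such an operator until its spectral subspaces are maximal neutral, they proved that the sum of the signatures is a complete homotopy invariant. Here no deformation is allowed, and the operators typically have essential spectrum on the real axis. However, if $A$ has compact corners and $A^\sharp$ is its $J$-adjoint, then $A^\sharp A$ is Fredholm along the negative half-axis, so that its negative eigenvalues have signatures. The main result states that an invariant maximal dual pair exists if and only if all of these signatures vanish, and that every invariant dual pair can then be extended (Theorem~\ref{theo-main}). The condition always holds for commutative algebras (Corollary~\ref{coro-comm}). Another consequence is that an irreducible norm closed algebra of this type on an indefinite space contains all compact operators (Corollary~\ref{coro-Burnside}). For Pontryagin spaces the latter fact is known, see \cite{KS,KST}.

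\vspace{.2cm}

Next we turn to groups of $J$-unitaries with compact corners. Every locally nilpotent such group has an invariant maximal dual pair, and the pair can be chosen compatible with each of the four kinds of Real structure considered in \cite{SV} (Theorem~\ref{theo-group}). In particular, Helton's theorem on commuting M\"obius transformations holds on the infinite dimensional operator ball. An example shows that compactness cannot be omitted from this statement, nor from Theorem~\ref{theo-main}.

\vspace{.2cm}

For commutative algebras, a substantial part of the result survives without any compactness. For every countable commuting family, each invariant dual pair extends to maximal dual pairs which are invariant up to compact operators of arbitrarily small norm (Theorem~\ref{theo-approx}). Exact invariance is {\it not} claimed in this generality. All operators in this work are bounded.

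\vspace{.2cm}

Theorems~\ref{theo-main} and \ref{theo-approx} rest on the same construction. Instead of solving many Riccati equations at once, we enlarge an invariant non-negative subspace by one vector. This amounts to a system of scalar quadratic inequalities. Each convex combination of them involves only one $J$-hermitian operator, and Brouwer's theorem then solves them simultaneously, by an argument familiar from the theory of market equilibria \cite{Gal}. Several other ideas are borrowed. The reduction by a neutral subspace goes back to \cite{Phi}. Fixed point arguments with convex combinations of operators, and the appearance of functionals on the Calkin algebra, are in the spirit of Lomonosov \cite{Lom}. His technique was used in \cite{Sim,LS} to find real invariant subspaces of essentially selfadjoint operators, with no control of sign or size.

\section{Dual pairs for algebras on complex Krein spaces}

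Throughout, $\Kk$ is a separable complex Hilbert space and $J=P_+-P_-$ is a selfadjoint unitary with eigenspaces $\Kk_\pm=\Ran(P_\pm)$. We write
$$
[x,y]\;=\;x^*Jy\;,\qquad [x]\;=\;[x,x]\;,\qquad A^\sharp\;=\;JA^*J\;.
$$
An operator is $J$-hermitian if $A^\sharp=A$, and $J$-unitary if it is invertible with $A^\sharp=A^{-1}$. Its blocks in the grading of $J$ are $A_{++}$, $A_{+-}$, $A_{-+}$ and $A_{--}$, where $A_{+-}$ maps $\Kk_-$ to $\Kk_+$. Subspaces are understood to be closed, and $\Ll^\jp=J\Ll^\perp$ is the $J$-orthogonal complement of $\Ll$.

\subsection{Dual pairs and reductions}

\begin{defini}
Let $(\Kk,J)$ be a Krein space.
\begin{enumerate}[{\rm (i)}]
\item A subspace is non-negative, non-positive or neutral if $[x]\geq 0$, $[x]\leq 0$ or $[x]=0$ for all of its vectors. In each of these cases it is called semidefinite.
\item A dual pair $(\Ll_+,\Ll_-)$ consists of a non-negative and a non-positive subspace which are $J$-orthogonal. It is maximal if $\Ll_+$ is maximal non-negative and $\Ll_-$ is maximal non-positive.
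\item A $J$-symmetric algebra is a complex algebra of bounded operators on $\Kk$ which contains $\one$ and is stable under $A\mapsto A^\sharp$.
\item A set of operators has compact corners if $AJ-JA$ is compact for each of its elements.
\end{enumerate}
\end{defini}

The following standard facts are proved in \cite{Bog,AI}.

\begin{proposi}
\label{prop-basic}
Let $(\Kk,J)$ be a Krein space.
\begin{enumerate}[{\rm (i)}]
\item A non-negative subspace $\Ll$ is the graph of a contraction from the closed subspace $P_+\Ll$ to $\Kk_-$. It is maximal non-negative if and only if $P_+\Ll=\Kk_+$.
\item The maximal dual pairs are the pairs $(\Ll_K,\Ll_K^\jp)$, where $\Ll_K$ is the graph of a contraction $K:\Kk_+\to\Kk_-$. The subspace $\Ll_K^\jp$ is the graph of $K^*$.
\item The neutral vectors of a semidefinite subspace $\Ll$ form the subspace $\Ll\cap\Ll^\jp$.
\item If $\Ll$ is invariant under a $J$-symmetric algebra, then so is $\Ll^\jp$.
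\item A $J$-unitary $T$ maps $\Ll_K$ onto $\Ll_{T\cdot K}$, where $T\cdot K=(T_{-+}+T_{--}K)(T_{++}+T_{+-}K)^{-1}$ is the M\"obius transformation.
\end{enumerate}
\end{proposi}

The failure of $\Ll_K$ to be invariant under $A$ is measured by the Riccati expression
\begin{equation}
\label{eq-Ric}
R_A(K)\;=\;A_{-+}+A_{--}K-KA_{++}-KA_{+-}K\;.
\end{equation}
Indeed, $R_A(K)y$ is the unique vector $r\in\Kk_-$ such that $A(y+Ky)-r\in\Ll_K$. Hence $A-R_A(K)P_+$ leaves $\Ll_K$ invariant. The corresponding expression for the graph of $K^*$ is $-R_{A^\sharp}(K)^*$, so that for $J$-symmetric algebras the roles of $J$ and $-J$ can be exchanged.

\vspace{.2cm}

An invariant semidefinite subspace can be divided out, even if it is degenerate or has no $J$-orthogonal projection.

\begin{lemma}
\label{lem-red}
Let $\Ll$ be a non-positive subspace which is invariant under a $J$-symmetric algebra $\Aa$. There are a Krein space $\wt{\Kk}$, a contraction $\Phi:\Ll^\jp\to\wt{\Kk}$ which has dense range and preserves the indefinite forms, and a continuous unital $\sharp$-homomorphism $A\in\Aa\mapsto\wt{A}$ such that $\Phi A=\wt{A}\Phi$. Moreover:
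\begin{enumerate}[{\rm (i)}]
\item If $\Aa$ has compact corners, then so has its image $\wt{\Aa}$.
\item For every maximal non-negative $\Ll_Z\subset\wt{\Kk}$, the preimage $\Phi^{-1}(\Ll_Z)=\Ll_K$ is maximal non-negative in $\Kk$. One has $\wt{\Kk}_-\subset\Kk_-$ and $R_A(K)=R_{\wt{A}}(Z)\Delta$ with a fixed contraction $\Delta$.
\item If $\Ll$ is neutral, then $\wt{\Kk}=(\Ll+J\Ll)^\perp$, and $\Phi$ is given by the orthogonal projection onto it. In this case $\Phi$ is surjective with kernel $\Ll$.
\end{enumerate}
\end{lemma}

We call $\wt{\Aa}$ the reduction of $\Aa$ by $\Ll$. For a non-negative $\Ll$ it is defined by using $-J$.

\vspace{.2cm}

\noindent{\bf Proof.} Write $\Ll$ as the graph of a contraction $B:\Dd\to\Kk_+$ with $\Dd\subset\Kk_-$. Then
$$
\Ll^\jp\;=\;\Mm_+\oplus\Mm_-\;,\qquad
\Mm_+\;=\;\{y+B^*y\,:\,y\in\Kk_+\}\;,\qquad
\Mm_-\;=\;\Kk_-\ominus\Dd\;,
$$
and the sum is both orthogonal and $J$-orthogonal. Set $\Delta=(\one-BB^*)^{1/2}$ and $\wt{\Kk}=\overline{\Ran(\Delta)}\oplus\Mm_-$, equipped with the restriction of $J$. For $y\in\Kk_+$ and $v\in\Mm_-$, let $\Phi(y+B^*y+v)=\Delta y+v$. This is a contraction with dense range which preserves the forms. If $\Ll$ is neutral, then $B$ is an isometry and $\Delta$ is a projection, which gives (iii).

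Let $|x|=\|\Phi x\|$, so that $|u|^2=[u]$ on $\Mm_+$ and $|v|=\|v\|$ on $\Mm_-$. Consider a $J$-hermitian $H\in\Aa$ and the blocks $H_{ij}:\Mm_j\to\Mm_i$ of its restriction to $\Ll^\jp$. We claim that each is bounded by $\|H\|$ in the seminorm $|\cdot|$. For the two blocks defined on $\Mm_-$ this follows from $|x|\leq\|x\|$. For $H_{-+}$ it then follows from $[v,H_{-+}u]=[H_{+-}v,u]$. For $H_{++}$ one uses the argument of Krein and Lax \cite{Lax}. This block is symmetric for the non-negative form on $\Mm_+$, and iterating the Cauchy-Schwarz inequality gives
$$
|H_{++}u|^{2^n}\;\leq\;|u|^{2^n-1}\,|H_{++}^{2^n}u|\;\leq\;|u|^{2^n-1}\,\|H\|^{2^n}\|u\|\;.
$$
Taking roots proves the claim. Every $A\in\Aa$ is a linear combination of two $J$-hermitian elements. Hence $\Phi A=\wt{A}\Phi$ defines an operator with $\|\wt{A}\|\leq 4\|A\|$, and the algebraic properties follow from the density of $\Ran(\Phi)$.

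Item (i) follows from $\wt{A}_{+-}=\Delta P_+A|_{\Mm_-}$, applied to $A$ and to $A^\sharp$. In (ii), the preimage is the graph of the contraction $K=B^*+Z\Delta$. The vector $r=R_{\wt{A}}(Z)\Delta y$ lies in $\Mm_-$ and satisfies $\Phi(A(y+Ky)-r)\in\Ll_Z$. Thus $r=R_A(K)y$.
\qed

\subsection{Signature criterion for algebras with compact corners}

A sum of squares in $\Aa$ is a finite sum $H=\sum_j A_j^\sharp A_j$ with $A_j\in\Aa$. If $\Aa$ has compact corners, then $H$ differs from $\sum_jA_j^*A_j$ by a compact operator. By analytic Fredholm theory, its spectrum outside $[0,\infty)$ consists of isolated eigenvalues of finite algebraic multiplicity. For $\lambda<0$ the Riesz projection $P_\lambda(H)$ is $J$-hermitian, so the form is non-degenerate on its range. As in \cite{SB,SV}, the signature of the form on this range is called the Krein signature $\Sig(\lambda,H)$. It is zero if $\lambda$ is not an eigenvalue.

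\begin{theo}
\label{theo-main}
For a $J$-symmetric algebra $\Aa$ with compact corners, the following are equivalent:
\begin{enumerate}[{\rm (i)}]
\item $\Aa$ has an invariant maximal non-negative subspace.
\item Every $\Aa$-invariant dual pair is contained in an $\Aa$-invariant maximal dual pair.
\item $\Sig(\lambda,A^\sharp A)=0$ for all $A\in\Aa$ and all $\lambda<0$.
\end{enumerate}
\end{theo}

Condition (iii) involves one operator at a time. Thus a common invariant maximal dual pair exists as soon as each $A\in\Aa$ leaves some maximal dual pair invariant, which may depend on $A$. The condition is trivially satisfied if $\one+A^\sharp A$ is always invertible, for instance for representations of symmetric Banach $*$-algebras. The main case of interest is the following.

\begin{coro}
\label{coro-comm}
Let $\Aa$ be a commutative $J$-symmetric algebra with compact corners. Then every invariant dual pair is contained in an invariant maximal dual pair. More generally, commutativity can be replaced by the condition that $A(BC-CB)$ is quasinilpotent for all $A,B,C\in\Aa$.
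\end{coro}

This applies to any commuting family of $J$-unitaries and $J$-hermitians with compact corners. It contains Naimark's theorem, since on a Pontryagin space all corners have finite rank. It also contains the result of \cite{Hel1} quoted in the introduction. Indeed, by Rosenblum's theorem on the Sylvester equation, every operator commuting with Helton's distinguished element has compact corners.

\begin{coro}
\label{coro-Burnside}
Let $J\neq\pm\one$ and let $\Aa$ be a $J$-symmetric algebra with compact corners. If $\{0\}$ and $\Kk$ are its only invariant subspaces, then the norm closure of $\Aa$ contains all compact operators.
\end{coro}

\noindent{\bf Example} Let $\Kk=\CM^2$ with unit vectors $e_\pm\in\Kk_\pm$, and let $\Aa$ consist of all matrices. For $A=e_-e_+^*$ one finds $A^\sharp A=-P_+$, so that $\Sig(-1,A^\sharp A)=1$. Now let the same algebra act diagonally on $(\Kk\oplus\Kk,J\oplus(-J))$. The negative eigenvalue is still present, but its signature is zero, and the diagonal is an invariant maximal non-negative subspace. Hence negative eigenvalues are not an obstruction by themselves.
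\fin

The proofs occupy the remainder of this section. We begin by showing that reductions do not change the signatures.

\begin{lemma}
\label{lem-sig}
Let $\Aa$ be a $J$-symmetric algebra with compact corners and $\overline{\Aa}$ its norm closure. Let $H=\sum_jA_j^\sharp A_j$ be a sum of squares in $\Aa$, let $\lambda<0$ and set $p=P_\lambda(H)$.
\begin{enumerate}[{\rm (i)}]
\item $p\in\overline{\Aa}$, and there is a $J$-hermitian $c\in\overline{\Aa}$ with $cHc=-p$.
\item If $\Ll$ is invariant and semidefinite, then $p\Ll$ is neutral.
\item For the reduction by such an $\Ll$, one has $\Sig(\lambda,\wt{H})=\Sig(\lambda,H)$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof.} (i) The complement of $\sigma(H)\cup[0,\infty)$ is connected and unbounded, so on this set the resolvent of $H$ lies in $\overline{\Aa}$. Hence $\overline{\Aa}$ contains $p$ and $c=F(H)$, where $F(z)=(-z)^{-1/2}$ near $\lambda$ and $F=0$ near the rest of the spectrum. As $F$ is real on the real axis, $c$ is $J$-hermitian.

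(ii) For $x\in p\Ll$ one has $[x]=-\sum_j[A_jcx]$. All of the vectors $x$ and $A_jcx$ lie in $\Ll$, so both sides vanish.

(iii) The reduction extends to $\overline{\Aa}$ and maps the above resolvents to resolvents. Thus $\wt{p}=P_\lambda(\wt{H})$. Its range is $\Phi(p\Ll^\jp)$, because this space is finite dimensional and $\Phi$ has dense range. Now $p\Ll^\jp$ is the $J$-orthogonal complement of the neutral subspace $p\Ll$ within the finite dimensional Krein space $\Ran(p)$. The form therefore has the same signature on $p\Ll^\jp$ as on $\Ran(p)$, and $\Phi$ preserves it.
\qed

\subsection{Enlarging a non-negative subspace by one vector}
\label{sec-one}

No compactness is assumed in this subsection, which will be used again in Section~\ref{sec-general}. About single operators we only need the following classical construction.

\begin{lemma}
\label{lem-select}
For every $\delta>0$ there is a norm continuous map $W\mapsto K_\delta(W)$ from the $J$-hermitian operators to the contractions $\Kk_+\to\Kk_-$ such that
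$$
[Wx]\;\geq\;-\,\delta\,(2\|W\|+\delta)\,\|x\|^2\;,\qquad x\in\Ll_{K_\delta(W)}\;.
$$
\end{lemma}

\noindent{\bf Proof.} Set $D=W+\imath\delta J$. For real $\lambda$, the operator $J(D-\lambda\one)$ is selfadjoint up to the term $\imath\delta\one$, so it is invertible. Let $\Pi$ be the Riesz projection of $D$ for the upper half-plane. The vector $x_t=e^{\imath tD}x$ satisfies $\frac{d}{dt}[x_t]=-2\delta\|x_t\|^2$. If $0\neq x\in\Ran(\Pi)$, then $x_t\to0$ as $t\to\infty$, and hence $[x]>0$. In the same way $[x]<0$ for $0\neq x\in\Ker(\Pi)$. Any subspace properly containing $\Ran(\Pi)$ intersects $\Ker(\Pi)$ non-trivially. Hence $\Ran(\Pi)$ is maximal non-negative. It is the graph of
$$
K_\delta(W)\;=\;P_-\Pi\Pi^*P_+\,(P_+\Pi\Pi^*P_+)^{-1}\;,
$$
where the inverse is taken on $\Kk_+$, and this depends continuously on $W$. For $x\in\Ran(\Pi)$ one has $[Dx]\geq0$, which implies the estimate.
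\qed

Let $\Bb$ be a norm closed $J$-symmetric algebra, and let $\Cc$ be the C$^*$-algebra generated by $\Bb$, $J$ and the compact operators. An {\it enlargement} of $\Kk$ is a space $\wh{\Kk}=\Kk\oplus\Hh$ on which $C\in\Cc$ acts as $C\oplus\rho(C)$, where $\rho$ is a unital $*$-representation vanishing on the compact operators. The case $\Hh=\{0\}$ is allowed. An enlargement is a Krein space with fundamental symmetry $J\oplus\rho(J)$, and we suppress $\rho$ in the notation. Let $\Ss$ be the cone of positive functionals on $\Cc$ which vanish on $P_+$ and on the compact operators. By the Cauchy-Schwarz inequality, $\varphi(JC)=-\varphi(C)$ for $\varphi\in\Ss$.

\begin{proposi}
\label{prop-one}
Suppose that $\Bb$ has the following property:
\begin{enumerate}
\item[{\rm (P)}] If $H$ is a sum of squares in $\Bb$ and $H_{--}$ is non-negative up to a compact operator, then $H$ has no spectrum in $(-\infty,0)$.
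\end{enumerate}
Let $\Ll$ be an invariant non-negative subspace of an enlargement $\wh{\Kk}$, and let $e\in\wh{\Kk}_+$. Then there are $f\in e+\wh{\Kk}_-$ and $\varphi\in\Ss$ such that
\begin{equation}
\label{eq-one}
[Af+l]\;+\;\varphi(A^*JA)\;\geq\;0\qquad\mbox{for all }A\in\Bb\,,\;\;l\in\Ll\;.
\end{equation}
If $\Bb$ has compact corners, one can take $\varphi=0$.
\end{proposi}

\noindent{\bf Proof.} We first solve finitely many of these inequalities up to an error $\epsilon\in(0,1)$. Let them be given by $(A_j,l_j)$ for $j=0,\ldots,m$, where $(A_0,l_0)=(\one,0)$. For $\theta$ in the simplex $\Sigma$ of probability vectors in $\RM^{m+1}$, set
$$
H_\theta\;=\;\sum_j\theta_j\,A_j^\sharp A_j\;,\qquad
Q_\theta(f)\;=\;\sum_j\theta_j\,[A_jf+l_j]\;.
$$
The aim is to find continuous maps $\theta\mapsto f_\theta\in e+\wh{\Kk}_-$ and $\theta\mapsto\varphi_\theta\in\Ss$ such that
\begin{equation}
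\label{eq-Walras}
Q_\theta(f_\theta)\;+\;\varphi_\theta(JH_\theta)\;>\;-\epsilon\;,\qquad\theta\in\Sigma\;.
\end{equation}

Let $\Sigma_0$ be the compact set of those $\theta$ for which $(H_\theta)_{--}$, as an operator on $\Kk_-$, is non-negative up to a compact operator. Fix $t>0$ with $t\|e\|^2<\epsilon/2$. For $\theta\in\Sigma_0$, the spectrum of $H_\theta+t\one$ avoids $(-\infty,0]$ by (P). By Runge's theorem its inverse and its principal square root $W_\theta$ lie in $\Bb$. Both are $J$-hermitian and continuous in $\theta$. Put
$$
l_\theta\;=\;(H_\theta+t\one)^{-1}\sum_j\theta_j\,A_j^\sharp\, l_j\;\in\;\Ll\;.
$$
Completing the square gives
$$
Q_\theta(f)\;+\;t\,[f]\;=\;[W_\theta(f+l_\theta)]\;+\;c_\theta\;,
$$
with a constant $c_\theta$. Inserting $f=-l_\theta$ shows $c_\theta\geq0$, because $\Ll$ is invariant and non-negative. Now set
$$
y_\theta\;=\;e+P_+l_\theta\;,\qquad f_\theta\;=\;y_\theta+K_\delta(W_\theta)y_\theta-l_\theta\;.
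$$
Then $P_+f_\theta=e$, and thus $[f_\theta]\leq\|e\|^2$. By Lemma~\ref{lem-select} and the compactness of $\Sigma_0$, a sufficiently small $\delta$ gives $Q_\theta(f_\theta)>-\epsilon$ on all of $\Sigma_0$.

By the Tietze-Dugundji theorem, $f_\theta$ extends to a continuous map $\Sigma\to e+\wh{\Kk}_-$. The set $\Sigma_1=\{\theta:Q_\theta(f_\theta)\leq-\epsilon\}$ is compact and disjoint from $\Sigma_0$. For $\theta\in\Sigma_1$, some state of the Calkin algebra is negative on $P_-H_\theta P_-$. Compressing it by $P_-$ gives $\psi\in\Ss$ with $\psi(JH_\theta)>0$. By compactness there are $\psi_1,\ldots,\psi_k\in\Ss$ such that $\max_i\psi_i(JH_\theta)>0$ on $\Sigma_1$. Set
$$
\varphi_\theta\;=\;M\sum_i\max\{0,\psi_i(JH_\theta)\}\;\psi_i\;.
$$
Then $\varphi_\theta(JH_\theta)\geq0$ on $\Sigma$, and \eqref{eq-Walras} holds if $M$ is large.

The continuous functions $g_j(\theta)=[A_jf_\theta+l_j]+\varphi_\theta(A_j^*JA_j)+\epsilon$ satisfy $\sum_j\theta_jg_j(\theta)>0$ by \eqref{eq-Walras}. Suppose that at every $\theta$ at least one of them is negative. Normalizing the vector with entries $\max\{0,-g_j(\theta)\}$ then defines a continuous map of $\Sigma$ into itself. By Brouwer's theorem it has a fixed point, and there $\sum_j\theta_jg_j(\theta)<0$. This is a contradiction. Hence all $g_j$ are non-negative at some $\theta$, which solves the finite system up to $\epsilon$.

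It remains to pass to the limit. The finite systems and the values of $\epsilon$ form a directed set, and we have obtained a net of solutions $(f_\alpha,\varphi_\alpha)$. The inequality for $j=0$ gives $\|P_-f_\alpha\|^2+\varphi_\alpha(\one)\leq\|e\|^2+1$. Along a subnet, $f_\alpha$ therefore converges weakly to some $f\in e+\wh{\Kk}_-$. Put $h_\alpha=f_\alpha-f\in\wh{\Kk}_-$. Along a further subnet, the limit
$$
\varphi(C)\;=\;\lim_\alpha\,\big(\varphi_\alpha(C)+h_\alpha^*Ch_\alpha\big)
$$
exists for all $C\in\Cc$. As $h_\alpha$ is bounded and tends weakly to zero, $\varphi\in\Ss$. For the same reason the mixed terms in $[(Af+l)+Ah_\alpha]$ tend to zero, and \eqref{eq-one} follows. Finally, if $A$ has compact corners, then $\varphi(A^*JA)=\varphi(JA^*A)\leq0$, so this term can be omitted.
\qed

\subsection{The finite rank obstruction}

\begin{proposi}
\label{prop-obstr}
Let $\Aa$ be a $J$-symmetric algebra with compact corners, and let $\Ll$ be maximal among its invariant non-negative subspaces. Let $\Bb$ be the norm closure of the reduction of $\Aa$ by $\Nn=\Ll\cap\Ll^\jp$. If $\Ll$ is not maximal non-negative, then there are $q,V\in\Bb$ with
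\begin{equation}
\label{eq-qV}
q\;=\;q^2\;=\;q^\sharp\;\neq\;0\;,\qquad q\Bb q\;=\;\CM q\;,\qquad V\;=\;Vq\;,\qquad V^\sharp V\;=\;-q\;.
\end{equation}
Moreover, $\Ran(q)$ is finite dimensional and the form is definite on it.
\end{proposi}

\noindent{\bf Proof.} By Lemma~\ref{lem-red}(iii), $\Phi$ is surjective with kernel $\Nn\subset\Ll$. Taking preimages shows that $\wt{\Ll}=\Phi\Ll$ is closed and is maximal among the invariant non-negative subspaces of $\wt{\Kk}$. It contains no non-zero neutral vector by Proposition~\ref{prop-basic}(iii). It follows that
\begin{equation}
\label{eq-aniso}
x\in\wt{\Ll}^\jp\;\mbox{ and }\;[x,\Bb x]=0\qquad\Longrightarrow\qquad x=0\;.
\end{equation}
Indeed, for such an $x$ the closure of $\wt{\Ll}+\Bb x$ is invariant and non-negative, so $x$ is a neutral vector of $\wt{\Ll}$.

Suppose that no sum of squares in $\Bb$ has negative spectrum. For each $e\in\wt{\Kk}_+$, Proposition~\ref{prop-one} with $\Hh=\{0\}$ gives an $f$ such that $P_+f=e$ and $\wt{\Ll}+\Bb f$ is non-negative. Then $f\in\wt{\Ll}$. Thus $\wt{\Ll}$ is maximal non-negative, and so is $\Ll$ by Lemma~\ref{lem-red}(ii). This is excluded by hypothesis. Hence some sum of squares $H=\sum_jA_j^\sharp A_j$ in $\Bb$ has an eigenvalue $\lambda<0$. Let $p,c\in\Bb$ be as in Lemma~\ref{lem-sig}. The subspace $p\wt{\Ll}\subset\wt{\Ll}$ is neutral and therefore trivial. Thus $\Ee=\Ran(p)$ is contained in $\wt{\Ll}^\jp$.

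The algebra $\Ff=p\Bb p$ acts faithfully on the finite dimensional Krein space $\Ee$. By \eqref{eq-aniso} there is no non-zero neutral submodule. For every submodule $\Vv$ one hence has $\Vv\cap\Vv^\jp=\{0\}$, so that $\Ee\cap\Vv^\jp$ is a complementary submodule. It follows that $\Ff$ is semisimple. Fix an irreducible $\Vv$. By Wedderburn's theorem $\Ff=\Ii\oplus\Ii'$, where the ideal $\Ii'$ is the annihilator of $\Vv$ and the ideal $\Ii$ acts as the algebra of all operators on $\Vv$. As $\Vv$ is non-degenerate, $\Ii'$ is stable under $\sharp$, and then so is $\Ii$. Let $q\in\Ii$ act on $\Vv$ as the $J$-orthogonal projection onto a non-neutral line. Then $q=q^2=q^\sharp$ and $q\Bb q=q\Ff q=\CM q$. A neutral vector $x\in\Ran(q)$ therefore satisfies $[x,\Bb x]=0$, and it vanishes by \eqref{eq-aniso}. Hence the form is definite on $\Ran(q)$.

Finally set $V_j=A_jcq$. Then $V_j^\sharp V_j=\beta_jq$ with real numbers $\beta_j$. Their sum is $-1$, because $qcHcq=-q$. Choose $j$ with $\beta_j<0$ and put $V=|\beta_j|^{-1/2}V_j$.
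\qed

\noindent{\bf Proof} of Theorem~\ref{theo-main}. Clearly (ii) implies (i). Suppose (i), and reduce by the $J$-orthogonal complement of the invariant maximal non-negative subspace. Then $\wt{\Kk}_-=\{0\}$, so that $\wt{A}^\sharp\wt{A}=\wt{A}^*\wt{A}$ has no negative eigenvalue. Now Lemma~\ref{lem-sig}(iii) gives (iii).

Suppose (iii), and let $(\Ll_+,\Ll_-)$ be an invariant dual pair. Reduction by $\Ll_-$ preserves (iii). By Lemma~\ref{lem-red}(ii) it then suffices to extend the closure of $\Phi\Ll_+$. Hence we may assume $\Ll_-=\{0\}$. By Zorn's lemma, choose $\Ll\supset\Ll_+$ maximal among the invariant non-negative subspaces. Assume that $\Ll$ is not maximal non-negative, and let $q,V$ be as in Proposition~\ref{prop-obstr}. Choose $A\in\Aa$ with $\wt{A}$ close to $V$. The Riesz projection of $\wt{A}^\sharp\wt{A}$ for the disc $|z+1|<\frac12$ is then close to $q$, so the form is definite on its range. Thus $\wt{A}^\sharp\wt{A}$ has an eigenvalue $\lambda$ in this disc, and $\lambda$ is real with non-zero signature. By Lemma~\ref{lem-sig}(iii) this contradicts (iii). Hence $(\Ll,\Ll^\jp)$ is the required pair.
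\qed

\noindent{\bf Proof} of Corollary~\ref{coro-comm}. By Theorem~\ref{theo-main} it suffices to verify (i). If (i) fails, Proposition~\ref{prop-obstr} provides $q$ and $V$. One has $qV=qVq=\mu q$ for some $\mu\in\CM$, and therefore
$$
V^\sharp(Vq-qV)\;=\;-(1+|\mu|^2)\,q\;.
$$
By hypothesis the left side is a norm limit of quasinilpotent operators. This is impossible, because the right side has a non-zero isolated point in its spectrum.
\qed

\noindent{\bf Proof} of Corollary~\ref{coro-Burnside}. Proposition~\ref{prop-obstr} applies with $\Ll=\{0\}$ and $\Bb=\overline{\Aa}$. Let $0\neq x\in\Ran(q)$. As $\Aa x$ is dense and $q\Aa x=\CM x$, the idempotent $q$ has rank one. The operators $AqB^\sharp=[x]^{-1}(Ax)(JBx)^*$ with $A,B\in\Aa$ are then dense among the operators of rank one.
\qed

\section{Dual pairs for groups on Real Krein spaces}

A Real structure of kind $(\eta,\tau)\in\{-1,1\}^2$ in the sense of \cite{SV} is given by a complex conjugation and a real unitary $S$. Only the antiunitary $\Theta x=S\overline{x}$ will matter here. It satisfies $\Theta^2=\eta\one$ and $\Theta J=\tau J\Theta$, and a $J$-unitary has the Real symmetry if it commutes with $\Theta$. Recall that a group is locally nilpotent if its finitely generated subgroups are nilpotent.

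\begin{theo}
\label{theo-group}
Let $G$ be a locally nilpotent group of $J$-unitaries with compact corners.
\begin{enumerate}[{\rm (i)}]
\item Every $G$-invariant dual pair is contained in a $G$-invariant maximal dual pair.
\item If all elements of $G$ have a given Real symmetry of kind $(\eta,\tau)$, then there is an invariant maximal dual pair with $\Theta\Ll_\pm=\Ll_{\pm\tau}$.
\end{enumerate}
\end{theo}

For $J\neq\pm\one$, two M\"obius transformations commute if and only if the underlying $J$-unitaries commute up to a scalar. Such operators generate a nilpotent group. Hence any commuting family of M\"obius transformations with compact corners has a common fixed point in the closed operator ball. The proof of the theorem begins with the eigenvalues off the unit circle. A $J$-unitary $g$ with compact corners is invertible and unitary up to a compact operator, so its spectrum off the unit circle is discrete. For $r\neq1$ let $\Pi_r(g)$ be the Riesz projection for the spectrum of modulus $r$. It has finite rank. Since $\Pi_r(g)^\sharp=\Pi_{1/r}(g)$, its range is neutral.

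\begin{lemma}
\label{lem-nil}
Let $G$ be a nilpotent group of $J$-unitaries with compact corners. Then $\Pi_r(g)$ commutes with $G$ for all $g\in G$ and $r\neq1$.
\end{lemma}

\noindent{\bf Proof.} We use induction on the nilpotency class, the abelian case being clear. The normal subgroup $M$ generated by $g$ and the commutator subgroup has smaller class. Hence all $\Pi_s(m)$ with $m\in M$ commute with $M$ and with each other. For a non-zero homomorphism $\alpha:M\to\RM$, set
$$
\Ee_\alpha\;=\;\bigcap_{\alpha(m)\neq0}\Ran\big(\Pi_{\exp\alpha(m)}(m)\big)\;.
$$
Decompose $\Ran(\Pi_r(g))$ into joint eigenspaces of the $\Pi_s(m)$. Each of them is $M$-invariant, and on it all eigenvalues of $m$ have a common modulus $e^{\alpha(m)}$. Taking determinants shows that $\alpha$ is a homomorphism. Thus $\Ran(\Pi_r(g))$ is the sum of the $\Ee_\alpha$ with $\alpha(g)=\log r$.

Suppose $\Ee_\alpha\neq\{0\}$ and $h\in G$. Then $h^n\Ee_\alpha=\Ee_{\alpha_n}$ with $\alpha_n(m)=\alpha(h^{-n}mh^n)$, and hence $|\alpha_n(m)|\leq\log\|m\|$. On the other hand, $\alpha_{n+1}(m)-\alpha_n(m)=\alpha_n(m^{-1}h^{-1}mh)$. Iterating this and using nilpotency shows that $\alpha_n(m)$ is a polynomial in $n$. It is therefore constant, and $h\Ee_\alpha=\Ee_\alpha$. Thus $\Ran(\Pi_r(g))$ is $G$-invariant, and so is $\Ker(\Pi_r(g))=\Ran(\Pi_{1/r}(g))^\jp$.
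\qed

We also use the generalized Berger-Wang formula of Shulman and Turovskii \cite{ST}. Let $F$ be a finite set of operators on a Hilbert space and $F^n$ the set of its products of length $n$. The formula implies
\begin{equation}
\label{eq-BW}
\lim_n\,\max_{g\in F^n}\|g\|^{\frac1n}\;\leq\;
\max\Big\{\lim_n\,\max_{g\in F^n}\|g\|_{\rm ess}^{\frac1n}\;,\;\limsup_n\,\max_{g\in F^n}{\rm spr}(g)^{\frac1n}\Big\}\;,
\end{equation}
where $\|g\|_{\rm ess}$ is the essential norm and ${\rm spr}(g)$ the spectral radius.

\vspace{.2cm}

\noindent{\bf Proof} of Theorem~\ref{theo-group}. We prove (ii). The same argument without $\Theta$ gives an invariant maximal dual pair in the complex case, and (i) then follows by applying Theorem~\ref{theo-main} to the linear span of $G$.

The contractions $K:\Kk_+\to\Kk_-$ form a compact set in the weak operator topology. On this set $K\mapsto R_g(K)$ is continuous, because $g_{+-}$ is compact. The symmetry of the pair reads $\Theta K\Theta^{-1}=K$ for $\tau=1$ and $\Theta K\Theta^{-1}=K^*$ for $\tau=-1$, which are closed conditions. By the finite intersection property we may thus assume that $G$ is nilpotent and generated by a finite set $F=F^{-1}$. Reduce by a subspace which is maximal among the neutral subspaces invariant under $G$ and $\Theta$. By Lemma~\ref{lem-red}(iii) the Real structure passes to the reduction, and symmetric pairs lift to symmetric pairs. Hence we may also assume that there is no such subspace other than $\{0\}$.

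The range of $\Pi_r(g)$ is $\Theta$-invariant, so it is trivial by Lemma~\ref{lem-nil}. Thus ${\rm spr}(g)=1$ for all $g\in G$. By \eqref{eq-BW}, $\|g\|$ grows subexponentially in the word length $|g|$. As $G$ has polynomial growth, the sum
$$
Q\;=\;\sum_{g\in G}e^{-\epsilon|g|}\,g^*g\;\geq\;\one
$$
converges in norm for every $\epsilon>0$. It satisfies
\begin{equation}
\label{eq-almost}
e^{-\epsilon}\,Q\;\leq\;g^*Qg\;\leq\;e^{\epsilon}\,Q\;,\qquad g\in F\;.
\end{equation}
The same holds for $Q'=JQ^{-1}J$, because $g^*Q'g=J(g^*Qg)^{-1}J$. Let $X>0$ be such that $X^2$ is the geometric mean of $Q$ and $Q'$. This mean is symmetric and monotone, and it is compatible with inversion and with congruences \cite{KA}. Therefore $X^2$ satisfies \eqref{eq-almost} and $JX^{-2}J=X^2$. It follows that $X$ is $J$-unitary. It also commutes with $\Theta$, so the maximal dual pair $(X^{-1}\Kk_+,X^{-1}\Kk_-)$ has the required symmetry. Let $K_\epsilon=X^{-1}\cdot0$ be its contraction.

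For $g\in F$, the $J$-unitary $g'=XgX^{-1}$ has norm at most $e^{\epsilon/2}$. For $y\in\Kk_+$ this gives $\|P_+g'y\|\geq\|y\|$ and $2\|P_-g'y\|^2\leq(e^\epsilon-1)\|y\|^2$. Hence $\|g'\cdot0\|^2\leq(e^\epsilon-1)/2$. The map $K\mapsto X^{-1}\cdot K$ is holomorphic on the open unit ball and bounded by $1$. By the Schwarz lemma,
$$
\|g\cdot K_\epsilon-K_\epsilon\|\;=\;\|X^{-1}\cdot(g'\cdot0)-X^{-1}\cdot0\|\;\leq\;2\,\|g'\cdot0\|\;.
$$
Thus $R_g(K_\epsilon)=(g\cdot K_\epsilon-K_\epsilon)(g_{++}+g_{+-}K_\epsilon)$ tends to zero with $\epsilon$. Every weak limit point of $K_\epsilon$ defines a pair with the required properties.
\qed

The theorem does not extend to solvable groups, since the infinite dihedral group acts irreducibly in U$(1,1)$. The next example shows that the compactness hypothesis is needed as well.

\vspace{.2cm}

\noindent{\bf Example} Let $\Omega=\{-1,1\}^\NM$ with the uniform product measure, and let $\phi_n$ change the sign of the $n$th coordinate. Set $w_n(\omega)=\exp(\sum_{j=1}^{n-1}\omega_1\cdots\omega_j)$. On $\Kk=L^2(\Omega,\CM^2)$ define
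$$
J=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
(Z_n\psi)(\omega)=\omega_n\psi(\omega)\,,\qquad
T_n\psi=\begin{pmatrix}0&w_n\\ w_n^{-1}&0\end{pmatrix}\psi\circ\phi_n\;.
$$
The $Z_n$ and $T_n$ are $J$-unitary involutions. As $w_n\circ\phi_m=w_m^2/w_n$ for $m<n$, they all commute, except that $Z_nT_n=-T_nZ_n$. The group they generate is therefore nilpotent and locally finite. In particular, $A^\sharp A$ has no negative spectrum for any $A$ in its span.

Nevertheless the group is irreducible. A subspace invariant under the $Z_n$ is given by a measurable field of subspaces of $\CM^2$. If it is also invariant under the $T_n$, their dimension is almost surely constant by the zero-one law. Suppose that they are lines, with slope $\zeta=\psi_1/\psi_2$ in the Riemann sphere. Invariance means $\zeta=w_n^2/(\zeta\circ\phi_n)$. As for any measurable function, $\zeta\circ\phi_n\to\zeta$ in measure. This first excludes the values $0$ and $\infty$, and then gives $w_n^2\to\zeta^2$ in measure. That is impossible, because $w_{n+1}/w_n=e^{\pm1}$.
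\fin

\section{Commuting operators without compact corners}
\label{sec-general}

This section treats the problem of Phillips with no assumption on the corners. The result covers every countable commuting family of $J$-hermitians and $J$-unitaries.

\begin{theo}
\label{theo-approx}
Let $\Aa$ be a norm separable commutative $J$-symmetric algebra, and let $(\Ll_+,\Ll_-)$ be an invariant dual pair. Then there are maximal dual pairs $(\Ll_{K_n},\Ll_{K_n}^\jp)$, each containing $(\Ll_+,\Ll_-)$, such that for every $A\in\Aa$ all the operators $R_A(K_n)$ are compact and
$$
\lim_{n\to\infty}\|R_A(K_n)\|\;=\;0\;.
$$
\end{theo}

Commutativity enters through the following lemma. Applied in the Calkin algebra, it supplies the Fredholm property along the negative half-axis which previously came from the compact corners.

\begin{lemma}
\label{lem-key}
Let $H=\sum_jA_j^\sharp A_j$ be a sum of squares in a commutative $J$-symmetric algebra. If $H_{--}\geq0$, then $H$ has no spectrum in $(-\infty,0)$.
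\end{lemma}

\noindent{\bf Proof.} For $r>0$ consider the selfadjoint operator
$$
G_r\;=\;J(H+r\one)\;=\;\begin{pmatrix}a_r&b\\ b^*&-d_r\end{pmatrix}\;,\qquad d_r\;=\;H_{--}+r\one\;\geq\;r\one\;.
$$
It is invertible exactly if its Schur complement $M_r=a_r+b\,d_r^{-1}b^*$ is invertible. Suppose that $r_0>0$ is the largest value for which this fails. As $M_r$ is positive for large $r$, it is positive for all $r>r_0$. For these $r$,
$$
G_r^{-1}\;=\;\begin{pmatrix}\one\\ d_r^{-1}b^*\end{pmatrix}M_r^{-1}\begin{pmatrix}\one& b\,d_r^{-1}\end{pmatrix}-\begin{pmatrix}0&0\\0&d_r^{-1}\end{pmatrix}\;\geq\;-\,\frac1r\,\one\;.
$$
On the other hand, $G_r^{-1}=(H+r\one)^{-1}J$, and commutativity gives
$$
r\,G_r^{-1}\;+\;\sum_jA_j\,G_r^{-1}A_j^*\;=\;J\;.
$$
Inserting the lower bound into the sum yields $rG_r^{-1}\leq(1+r^{-1}\sum_j\|A_j\|^2)\one$. Hence $G_r^{-1}$ stays bounded as $r\downarrow r_0$, and $G_{r_0}$ is invertible. This is a contradiction.
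\qed

The last ingredient is Voiculescu's theorem \cite{Voi}. Let $\Cc$ be a separable unital C$^*$-algebra on the infinite dimensional space $\Kk$, and let $\rho$ be a unital representation on a separable space $\Hh$ which vanishes on the compact operators in $\Cc$. Then there are unitaries $U_n:\Kk\oplus\Hh\to\Kk$ such that, for every $C\in\Cc$, the operators $U_n(C\oplus\rho(C))U_n^*-C$ are compact and tend to zero in norm.

\vspace{.2cm}

\noindent{\bf Proof} of Theorem~\ref{theo-approx}. Reduce first by $\Ll_-$, then by the closure of the image of $\Ll_+$, and then by a subspace which is maximal among the invariant neutral subspaces. By Lemma~\ref{lem-red}(ii) and the remark after \eqref{eq-Ric}, maximal dual pairs of the final space lift to maximal dual pairs containing $(\Ll_+,\Ll_-)$, and both assertions on the Riccati expressions are preserved. Hence we may assume that $\Ll_\pm=\{0\}$, that $\Aa$ is norm closed, and that it has no non-zero invariant neutral subspace. In view of Corollary~\ref{coro-comm}, we may also assume that $\Kk$ is infinite dimensional. Let $\Cc$ be as in Section~\ref{sec-one}. It is separable.

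Let us verify (P). Suppose that $H=\sum_jA_j^\sharp A_j$ and that $H_{--}$ is non-negative up to a compact operator. Apply Lemma~\ref{lem-key} in a faithful representation of $\Cc$ modulo the compact operators. It shows that the selfadjoint operator $J(H+r\one)$ is Fredholm for all $r>0$. If it is not invertible, then $\Ker(H+r\one)$ is non-zero, finite dimensional and $\Aa$-invariant. It thus contains a common eigenvector $x$ of $\Aa$. With $A_jx=\mu_jx$ one finds $-r[x]=\sum_j|\mu_j|^2[x]$. Hence $x$ spans an invariant neutral line, which was excluded. This proves (P).

Now let $\Ll$ be an invariant non-negative subspace of a separable enlargement $\wh{\Kk}$, and let $e\in\wh{\Kk}_+$. Choose $f$ and $\varphi$ by Proposition~\ref{prop-one}. Let $\Hh'$ be the space of the GNS representation of $\varphi$, with cyclic vector $\xi$. Then $\wh{\Kk}\oplus\Hh'$ is again a separable enlargement, and $P_+(f\oplus\xi)=e$. By \eqref{eq-one}, the closure of $\Ll+\Aa(f\oplus\xi)$ is non-negative. Start with $\wh{\Kk}=\Kk$ and $\Ll=\{0\}$ and repeat this step. Fix an orthonormal basis in the positive part of each summand as it appears, and order the steps so that every one of these countably many vectors eventually serves as $e$. The closure of the increasing union is an invariant non-negative subspace $\Ll$ of a separable enlargement $\Kk\oplus\Hh$. The closed subspace $P_+\Ll$ contains a basis of the positive part. Hence $\Ll$ is maximal non-negative.

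Let $U_n$ be given by Voiculescu's theorem, and set $J_n=U_n(J\oplus\rho(J))U_n^*$. The operator $X_n=\frac12(\one+JJ_n)$ satisfies $JX_n=X_nJ_n$, and $X_n-\one$ is compact and tends to zero. Discard finitely many $n$ and replace $U_n$ by $X_n|X_n|^{-1}U_n$. The conclusion of Voiculescu's theorem still holds, and now $J_n=J$. Thus $U_n\Ll=\Ll_{K_n}$ is maximal non-negative in $\Kk$. It is invariant under $A_n=U_n(A\oplus\rho(A))U_n^*$. As \eqref{eq-Ric} is linear in $A$, one has $R_A(K_n)=R_{A-A_n}(K_n)$. This operator is compact and tends to zero in norm.
\qed

\end{document}
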